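\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\de}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[The error of the Poisson ansatz in $2$-d matching]{The exact error of the Poisson ansatz for the optimal map in $2$-dimensional random matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

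\begin{abstract}
On a closed surface or on the square, we compute the mean square distance between the optimal map of the semi-discrete random matching problem and its approximation through the Poisson problem $-\Delta f^{n,t}=\mu^{n,t}-1$. The formula is exact up to $o(1/n)$ whenever the regularization time $t$ tends to zero. The best time is $t\sim\frac{\log n}{16\pi n}$ and the least error is asymptotic to $\frac{\log\log n}{4\pi n}$. We also show that the transport map generated by the heat flow approximates the optimal map with an error of order $1/n$.

The proofs rest on a stability estimate that requires regularity of the competitor and none of the optimal map.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be a closed connected smooth Riemannian surface, or the square $[0,1]^2$, and suppose that its volume measure $\m$ has mass one. Given independent points $X_1,\dots,X_n$ with law $\m$, the semi-discrete matching problem asks for the cheapest way of moving $\m$ onto $\mu^n:=\frac1n\sum_i\delta_{X_i}$. For the quadratic cost this means
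\[
W_2^2(\m,\mu^n)=\min\Big\{\int_M d^2(\id,S)\de\m:\ S_\#\m=\mu^n\Big\}.
\]
By \cite{Brenier,McCann} the minimizer $T^n$ is unique, and $T^n=\exp(\xi^n)$ for a gradient field $\xi^n$ with $|\xi^n|=d(\id,T^n)$.

The expected cost is by now well understood. Its order $\frac{\log n}{n}$ goes back to \cite{AKT}. The leading constant $\frac1{4\pi}$ was obtained in \cite{AST}, following an ansatz of \cite{CLPS}; see also \cite{AG}. To describe the next term, let $\lambda_j$ be the positive eigenvalues of $-\Delta$, with Neumann conditions on the square, and define $h_M$ by
\begin{equation}\label{eq:G}
G(t):=\sum_j\frac{e^{-\lambda_jt}}{\lambda_j}=\frac1{4\pi}\log\frac1t+h_M+O(\sqrt t).
\end{equation}
In a recent preprint, Xu \cite{Xu} proves that
\begin{equation}\label{eq:kappa}
\kappa_n:=n\,\E\,W_2^2(\m,\mu^n)-\frac{\log(2n)}{4\pi}-h_M
\end{equation}
converges to a constant $\kappa$ that does not depend on $M$.

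Less is known about the map. Let $\mu^{n,t}=\rho_t\m$ be the evolution of $\mu^n$ under the heat semigroup $P_t=e^{t\Delta}$, and let $f^{n,t}$ be the null-mean solution of $-\Delta f^{n,t}=\rho_t-1$. The ansatz predicts that $T^n$ is close to $\exp(\nabla f^{n,t})$. Ambrosio, Glaudo and Trevisan \cite{AGT} confirmed this by showing that
\begin{equation}\label{eq:AGT}
n\,\E\int_M d^2\big(T^n,\exp(\nabla f^{n,t})\big)\de\m\lesssim\sqrt{\log n\,\log\log n}
\qquad\text{for } t=\frac{\log^4n}{n}.
\end{equation}
Clozeau and Mattesini \cite{CM} obtained a version for two correlated point clouds. On the flat torus, Goldman, Huesmann and Otto \cite{GHO} used the regularity theory of \cite{GHO21,GH} to replace the right-hand side of \eqref{eq:AGT} by $\log(nt)$, for all $t\ge\log^3n/n$. They also proved the bound $1+\log(nt)$, for all $t\ge1/n$, when $\nabla f^{n,t}$ is evaluated at the arrival point $T^n(y)$ instead of $y$. They suggested that the restriction on $t$ in the first bound is an artefact of the proof. If so, the ansatz would have an error of order $1/n$ at $t=1/n$.

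It turns out that this is not the case, for the following heuristic reason. The displacement of $y$ is governed by the points near $T^n(y)$, while $\nabla f^{n,t}(y)$ looks at the points near $y$. The two locations differ by an almost Gaussian vector with mean square $\frac{\log n}{4\pi n}$, which is nearly independent of the small scales. Averaging over this vector amounts to running the heat flow for the additional time
\[
t_n:=\frac{\log n}{16\pi n}.
\]
One therefore expects $n\,\E\int\xi^n\cdot\nabla f^{n,t}\de\m$ to be close to $G(t+t_n)$ rather than to $G(t)$. We prove this, and obtain the following theorem.

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected surface of unit area, or the square $[0,1]^2$. The sequence $\kappa_n$ is bounded and, as $n\to\infty$,
\begin{equation}\label{eq:main}
n\,\E\int_M|\xi^n-\nabla f^{n,t}|^2\de\m=\frac1{4\pi}\log\frac{n(t+t_n)^2}{t}+\kappa_n+O(\sqrt t)+o(1)
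\end{equation}
uniformly in $0<t\le1$. Uniformly in $n^{-3/2}\le t\le1$, the same formula holds with\footnote{On the square $\exp_y(v)=y+v$ and $d$ is the Euclidean distance, so the two integrands coincide.} $d^2(T^n,\exp(\nabla f^{n,t}))$ in place of $|\xi^n-\nabla f^{n,t}|^2$.
\end{theorem}

\begin{remark}
Our proofs do not use \cite{Xu}. With that result, $\kappa_n$ can be replaced by the universal constant $\kappa$, and the geometry of $M$ disappears from the expansion. Up to $o(1)$, the left-hand side of \eqref{eq:AGT} is then
\begin{align*}
&\tfrac1{\pi}\log\log n+\kappa &&\text{for } t=\log^4n/n,\\
&\tfrac1{4\pi}\log\tfrac{\log n}{4\pi}+\kappa &&\text{for } t=t_n,\\
&\tfrac1{2\pi}\log\tfrac{\log n}{16\pi}+\kappa &&\text{for } t=1/n.
\end{align*}
The second value is the asymptotic minimum of \eqref{eq:main}, and it is reached only if $t/t_n\to1$. In particular no choice of $t$ gives an error of order $1/n$, not even on the torus.
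\end{remark}

The double logarithm can be removed by evaluating each scale at the position to which the larger scales have already carried the particle. This is what the following construction of Otto and Villani \cite{OV} and Kim and Milman \cite{KM} does.

\begin{definition}[Heat-flow map]
The maps $\Phi^{n,t}:M\to M$, $t>0$, are the solution of
\[
\partial_t\Phi^{n,t}=-(\nabla\log\rho_t)\circ\Phi^{n,t},\qquad \lim_{t\to\infty}\Phi^{n,t}=\id .
\]
\end{definition}

The vector field and its derivatives decay exponentially as $t\to\infty$, so $\Phi^{n,t}$ is a well-defined diffeomorphism. By the continuity equation it sends $\m$ to $\mu^{n,t}$. As $t\to0$ it converges to a transport map $\Phi^{n,0}$ from $\m$ to $\mu^n$ (Proposition~\ref{prop:flow}). Heat-flow maps are not optimal in general \cite{Tanana}. Here, however, they locate the optimal map up to the distance between neighboring points.

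\begin{theorem}\label{thm:flow}
Let $M$ be as in Theorem~\ref{thm:main} and let $n$ be large. Then
\begin{equation}\label{eq:flow1}
\E\int_M d^2(T^n,\Phi^{n,t})\de\m\lesssim\frac1n\qquad\text{for }0\le t\le\frac1n,
\end{equation}
and for $t=1/n$ the reverse inequality holds too. For $1/n\le t\le1$,
\begin{equation}\label{eq:flow2}
n\,\E\int_M d^2(T^n,\Phi^{n,t})\de\m=\frac{\log(nt)}{4\pi}+\kappa_n+O\big((nt)^{-1/6}+\sqrt t\big).
\end{equation}
\end{theorem}

As in \cite{AGT}, we combine a study of the approximate map with a stability theorem. The stability theorem of \cite{AGT} needs $\norm{\nabla^2f^{n,t}}_\infty$ to be small, which fails at $t\approx1/n$. In Section~\ref{sec:heat} we show, using only moment bounds, that the heat-flow map nearly solves the implicit equation $\Phi=\id+\nabla f^{n,t}\circ\Phi$. In Section~\ref{sec:stability} we prove that an almost Lipschitz map with almost optimal cost is close to the optimal map. These two facts give Theorem~\ref{thm:flow} in Section~\ref{sec:matching}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:ansatz}. No regularity theory for the Monge--Amp\`ere equation is used.

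\subsection{Notation for constants}
The positive constants $c,C$, and those implicit in $\lesssim$ and $O(\cdot)$, may change from line to line. Unless stated otherwise they depend only on $M$ and on the order of the moment or derivative being estimated. We always take $n$ large and drop it from the notation, writing $\mu,T,\xi,f_t,\Phi_t$. For a random function $Z$ on $M$ and $s>0$ we set
\[
\norm Z_p:=\Big(\E\int_M|Z|^p\de\m\Big)^{1/p},\qquad \eps_s:=(ns)^{-1/2},\qquad\Lambda_s:=1+|\log(ns)|.
\]

\section{Small-time behavior of the heat-flow map}\label{sec:heat}

We begin with two conventions that let us treat all surfaces at once.

If $M$ is the square, we \emph{unfold} it. We replace $M$ by the torus $\R^2/(2\mathbb Z)^2$, $\m$ by the normalized area, and each Dirac mass at a point $(x_1,x_2)$ by the uniform probability on its four mirror images $(\pm x_1,\pm x_2)$. The $X_i$ may then be taken uniform on the torus. This extends $\rho_t$, $f_t$ and $\Phi_t$ by reflection. It does the same to $T$, because folding the torus onto the square does not increase the cost of any coupling. Hence $W_2(\m,\mu)$ and the integrals in \eqref{eq:main}--\eqref{eq:flow2} are unchanged. From now on $M$ is closed, with area $A\in\{1,4\}$. In the unfolded case $b(x)$ is the distance of $x$ from the mirror lines; otherwise $b\equiv1$. In both cases $\log b$ is integrable and $\int\min\{1,\delta/b^2\}\de\m\lesssim\sqrt\delta$ for all $\delta>0$.

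We also embed $M$ isometrically in a Euclidean space, so that points and tangent vectors can be added. For $x,y\in M$ and $v\in T_xM$,
\begin{equation}\label{eq:embed}
|x-y|\le d(x,y)\lesssim|x-y|,\quad d^2(x,y)-|x-y|^2\lesssim|x-y|^4,\quad|\exp_xv-x-v|\lesssim|v|^2 .
\end{equation}

Let $p_s$ be the heat kernel of $M$ with respect to $\m$, and let $\gamma_s(a):=\frac1{4\pi s}e^{-|a|^2/4s}$ for $a$ in the ambient space. The Gaussian bounds of \cite{LY,ST} and the small-time expansion of the heat kernel \cite[Chapter 2]{BGV} give, for $0<s\le1$,
\begin{gather}
p_s(x,y)\gtrsim s^{-1}e^{-Cd^2(x,y)/s},\qquad|\nabla_x^kp_s(x,y)|\lesssim s^{-1-k/2}e^{-d^2(x,y)/Cs},\label{eq:gauss}\\
|p_s(x,y)-A\gamma_s(y-x)|+\sqrt s\,|\nabla_yp_s(x,y)-A\nabla\gamma_s(y-x)|\lesssim\sqrt s\,p_{Cs}(x,y),\label{eq:param}
\end{gather}
and $\nabla_x\nabla_yp_s(x,x)=\frac{A}{8\pi s^2}\Id+O(1/s)$. For $s\ge1$ we have $p_s\gtrsim1$, and $p_s-1$ is $O(e^{-s/C})$ together with its derivatives.

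In the unfolded case let $\bar p_s(x,y)$ be the average of $p_s(x,\cdot)$ over the mirror images of $y$, which is the Neumann kernel of the square. Otherwise let $\bar p_s=p_s$. The kernel $\bar p_s$ is symmetric and has the semigroup property. The other mirror images of $x$ are at distance at least $2b(x)$ from $x$, so for $s\le1$
\begin{align}
|\bar p_s(x,\exp_xv)-\gamma_s(v)|&\lesssim\frac1s\min\Big\{1,\sqrt s+\frac{s+|v|^2}{b(x)^2}\Big\},\label{eq:bar1}\\
\Big|\nabla_x\nabla_y\bar p_s(x,x)-\frac{\Id}{8\pi s^2}\Big|&\lesssim\frac1{s(s+b(x)^2)}.\label{eq:bar2}
\end{align}
Thus $\theta(s):=\int\bar p_s(x,x)\de\m(x)-1=-G'(s)$ satisfies $\theta(s)=\frac1{4\pi s}+O(s^{-1/2})$, which gives \eqref{eq:G}. By \eqref{eq:gauss} we also have $|\theta'(s)|\lesssim s^{-2}$.

Set $u_s:=\rho_s-1$ and $q_s:=\int_s^\infty(\bar p_r-1)\de r$. Then
\[
u_s=\frac1n\sum_i\big(\bar p_s(\cdot,X_i)-1\big),\qquad f_s=\int_s^\infty u_r\de r=\frac1n\sum_iq_s(\cdot,X_i).
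\]
By independence,
\begin{equation}\label{eq:trace}
n\,\E\int u_s\de\mu=\theta(s),\qquad n\norm{u_s}_2^2=\theta(2s),\qquad n\,\E\int\nabla f_s\cdot\nabla f_t\de\m=G(s+t).
\end{equation}
Integrating \eqref{eq:gauss} in time,
\begin{equation}\label{eq:q}
|\nabla_xq_s(x,z)|\lesssim s^{-1/2},\qquad\int|\nabla_xq_s(x,z)|^3\de\m(z)\lesssim s^{-1/2}.
\end{equation}
We will also use Rosenthal's inequality \cite{Rosenthal}: if $\zeta$ has null mean and $p\ge2$, then
\begin{equation}\label{eq:rosenthal}
\E\Big|\frac1n\sum_i\zeta(X_i)\Big|^p\lesssim n^{-p/2}\norm\zeta_{L^2(\m)}^p+n^{1-p}\norm\zeta_{L^p(\m)}^p .
\end{equation}

Uniform norms of $u_s$ would cost a logarithm of $n$. We use instead the weighted supremum
\[
N_s(x):=\sup_{z\in M}\frac{|u_s(z)|+\sqrt s\,|\nabla u_s(z)|+s\,|D\nabla u_s(z)|}{(1+d(x,z)/\sqrt s)^{1/2}},
\]
where $D\nabla u_s$ is the differential of $\nabla u_s$ as a map into the ambient space. With $\ell:=|x-z|/\sqrt s$ we have
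\begin{align}
|u_s(z)-u_s(x)|+\sqrt s\,|\nabla u_s(z)-\nabla u_s(x)|&\lesssim N_s(x)\min\{\ell,\ell^{1/2}\},\label{eq:lip}\\
|u_s(z)-u_s(x)-\nabla u_s(x)\cdot(z-x)|&\lesssim N_s(x)\,\ell^{3/2}.\label{eq:taylor}
\end{align}
Indeed, \eqref{eq:lip} is the mean value inequality if $\ell\le1$ and the triangle inequality if $\ell\ge1$. Integrating it along a minimizing geodesic gives \eqref{eq:taylor}. It matters that the exponent $3/2$ is less than $2$, because our sharp bounds on $T$ will be in $L^2$ only. Integrating in time, with $H_s:=\int_s^\infty r^{-3/4}N_r\de r$, we get
\begin{equation}\label{eq:holder}
\begin{aligned}
|\nabla f_s(z)-\nabla f_s(x)|&\lesssim H_s(x)|z-x|^{1/2},\\
|f_s(z)-f_s(x)-\nabla f_s(x)\cdot(z-x)|&\lesssim H_s(x)|z-x|^{3/2}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:moments}
Let $1\le p<\infty$, $\tau>0$ and $x\in M$. For $s\ge\tau/n$,
\[
\E[N_s(x)^p]^{1/p}\le C(M,p,\tau)\,\eps_se^{-s/C},\qquad\E[H_s(x)^p]^{1/p}\le C(M,p,\tau)\,s^{1/4}\eps_s .
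\]
Moreover there is $K=K(M,p)$ such that $\E[\rho_s(x)^{-p}]\lesssim1$ for $s\ge K/n$.
\end{lemma}

\begin{proof}
We may assume $p>4$. Let $s\le1$. By \eqref{eq:gauss} and \eqref{eq:rosenthal},
\[
\E|s^{k/2}\nabla^ku_s(z)|^p\lesssim\eps_s^p+\eps_s^{2p-2}\le C(\tau,p)\,\eps_s^p\qquad(0\le k\le3,\ z\in M).
\]
By the Sobolev inequality at scale $\sqrt s$, for $k\le2$ the same bound holds for the supremum over $B(z,\sqrt s)$. Sum over a maximal $\sqrt s$-separated set $\{z_j\}$. Since $\sum_j(1+d(x,z_j)/\sqrt s)^{-p/2}\lesssim1$, we obtain the bound on $N_s$. For $s\ge1$ the argument is the same, with the Sobolev inequality on $M$ and the exponential decay of $p_s-1$. The bound on $H_s$ follows from Minkowski's inequality.

The last claim is clear for $s\ge1$. Let $s\le1$ and let $j\ge1$ be an integer. The ball $B(x,\sqrt{js})$ is either all of $M$ or has measure $\gtrsim js$. By Chernoff's bound, outside an event of probability $e^{-cjns}$ it contains at least $cns$ of the points, and then $\rho_s(x)\gtrsim e^{-Cj}$ by \eqref{eq:gauss}. Hence $\E[\rho_s(x)^{-p}]\lesssim\sum_{j\ge1}e^{Cpj-c(j-1)ns}$, which is bounded once $ns$ is large enough.
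\end{proof}

Since $(\Phi_s)_\#\m=\rho_s\m$, every random function $Z$ satisfies
\[
\norm{Z\circ\Phi_s}_p^p\le\norm Z_{2p}^p\norm{\rho_s}_2\lesssim\norm Z_{2p}^p\qquad\text{for }s\ge1/n.
\]
So the bounds of Lemma~\ref{lem:moments}, in the norms $\norm\cdot_p$, survive composition with $\Phi_s$. We use this without further mention. The main result of the section concerns the error in the implicit equation,
\[
e_s:=\Phi_s-\id-\nabla f_s\circ\Phi_s .
\]

\begin{proposition}\label{prop:flow}
For every $p<\infty$ there is $K=K(M,p)\ge1$ such that, for $K/n\le s\le r$,
\begin{equation}\label{eq:flowbounds}
\norm{\Phi_s-\Phi_r}_p\lesssim\frac{\log(r/s)}{\sqrt n},\qquad\norm{\Phi_s-\id}_p\lesssim\frac{\log n}{\sqrt n},\qquad\norm{e_s}_p\lesssim\frac{\eps_s}{\sqrt n}.
\end{equation}
Moreover, for every sample, $\Phi_s$ converges in $L^2(\m)$ as $s\to0$ to a map $\Phi_0$ with $(\Phi_0)_\#\m=\mu$, and $\norm{\Phi_s-\Phi_0}_{L^2(\m)}\lesssim\sqrt s$ for $s\le1$.
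\end{proposition}

\begin{proof}
Since $|\nabla\log\rho_r|\le r^{-1/2}N_r/\rho_r$, Lemma~\ref{lem:moments} gives $\norm{\partial_r\Phi_r}_p\lesssim n^{-1/2}r^{-1}e^{-r/C}$. The first two bounds follow by integration. Next, $\nabla\log\rho_r=\nabla u_r-u_r\nabla u_r/\rho_r$, so
\[
e_s=\int_s^\infty\Big[\nabla u_r\circ\Phi_r-\nabla u_r\circ\Phi_s-\frac{u_r\nabla u_r}{\rho_r}\circ\Phi_r\Big]\de r .
\]
By \eqref{eq:lip}, H\"older's inequality and the first bound,
\[
\norm{e_s}_p\lesssim\int_s^\infty\Big(\frac{\eps_r}{r}\,\frac{\log(r/s)}{\sqrt n}+\frac{\eps_r^2}{\sqrt r}\Big)\de r\lesssim\frac{\eps_s}{\sqrt n}.
\]
Finally, the Li--Yau inequality \cite{LY} gives $|\nabla\rho_s|^2/\rho_s\le2\partial_s\rho_s+C\rho_s/s$ for $s\le1$. Integrating over $M$ we get $\norm{\partial_s\Phi_s}_{L^2(\m)}\lesssim s^{-1/2}$, and the last claim follows.
\end{proof}

Only finitely many exponents $p$ will be needed. We fix one $K$ that works for all of them in Lemma~\ref{lem:moments} and Proposition~\ref{prop:flow}, and set $s_0:=K/n$.

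\section{Quantitative stability around an almost Lipschitz competitor}\label{sec:stability}

In this section nothing is random, and $M$ may be a closed connected manifold of any dimension, embedded as before. A \emph{displacement} of a Borel map $S:M\to M$ is a Borel vector field $\sigma$ with $S=\exp(\sigma)$ and $|\sigma|=d(\id,S)$. We want to control the distance of $S$ from the optimal map by the excess of cost
\[
\Exc(S):=\int_Md^2(\id,S)\de\m-W_2^2(\m,S_\#\m).
\]
The squared $L^2$ distance is bounded linearly by the excess when the \emph{optimal} map is regular \cite{Gigli,AGT}. This does not help us, since $T$ takes finitely many values. Part (1) below moves the assumption to the competitor and tolerates jumps. Part (2) needs no assumption. It is known in Euclidean space, with essentially the proof given here: see \cite{Ford}, which builds on work of M\'erigot and of Carlier, Delalande and M\'erigot.

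\begin{theorem}\label{thm:stability}
Let $S:M\to M$ be a Borel map with displacement $\sigma$, and let $\xi$ be the displacement of the optimal map from $\m$ to $S_\#\m$.
\begin{enumerate}
\item Let $L\ge0$ and $0\le g\in L^2(\m)$. If $|\sigma(y)-\sigma(y')|\le L\,d(y,y')+g(y)+g(y')$ for all $y,y'$ outside a null set, then
\[
\int_M|\xi-\sigma|^2\de\m\lesssim(1+L)^2\Exc(S)+\int_Mg^2\de\m .
\]
\item In any case, $\int_M|\xi-\sigma|\de\m\lesssim\Exc(S)^{1/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We recall some standard facts (\cite{McCann}, \cite[Chapters 5 and 10]{Villani}). The squared distance is uniformly semiconcave: if $x=\exp_ya$ and $|a|=d(y,x)$, then
\[
\tfrac12d^2(\exp_yv,x)\le\tfrac12d^2(y,x)-a\cdot v+C|v|^2\qquad(v\in T_yM).
\]
There are Kantorovich potentials $\psi$ and $\varphi=\max_x(\psi(x)-\frac12d^2(\cdot,x))$ such that
\[
\Gamma(y,x):=\tfrac12d^2(y,x)+\varphi(y)-\psi(x)\ge0,
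\]
with equality at $x=\exp_y\xi(y)$ for almost every $y$. The function $\varphi$ is Lipschitz and semiconvex along geodesics, with constants depending only on $M$, and $\xi=\nabla\varphi$. The function $\delta(y):=\Gamma(y,S(y))$ is nonnegative and has integral $\frac12\Exc(S)$.

Let $r_0$ be half the injectivity radius, and let $y'=\exp_yv$ with $|v|\le r_0$. Then $y=\exp_{y'}v'$ with $v'=-v+O(|v|^2)$. Suppose that $x=\exp_ya$ and $x'=\exp_{y'}a'$ along minimizing geodesics. The potentials cancel in $\Gamma(y,x)+\Gamma(y',x')-\Gamma(y',x)-\Gamma(y,x')$, so semiconcavity and $\Gamma\ge0$ give
\begin{equation}\label{eq:mono}
(a-a')\cdot v\le\Gamma(y,x)+\Gamma(y',x')+C|v|^2 .
\end{equation}
We write $\langle\cdot\rangle_{y,h}$ for the average over $B(y,h)$.

\emph{Proof of (1).} Take $a=\xi(y)$ and $a'=\sigma(y')$ in \eqref{eq:mono}. For $|v|\le h\le r_0$ this yields
\[
(\xi(y)-\sigma(y))\cdot v\le\delta(y')+(C+L)h^2+h\big(g(y)+g(y')\big).
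\]
Average over the vectors $v$ with $h/2\le|v|\le h$ that form an angle at most $\pi/3$ with $\xi(y)-\sigma(y)$. They fill a fixed fraction of the ball, so for almost every $y$ and all $h\le r_0$
\[
|\xi(y)-\sigma(y)|\lesssim h^{-1}\langle\delta\rangle_{y,h}+(1+L)h+g(y)+g^*(y),
\]
where $g^*$ is the Hardy--Littlewood maximal function of $g$.

Let $h(y)$ be the largest $h\in(0,r_0]$ with $\langle\delta\rangle_{y,h}\ge h^2$, and let $h(y)=0$ if there is none. If $h(y)<r_0$ we let $h\downarrow h(y)$ in the last inequality. If $h(y)=r_0$ we use that $\xi$ and $\sigma$ are bounded. In both cases
\[
|\xi(y)-\sigma(y)|\lesssim(1+L)h(y)+g(y)+g^*(y).
\]
By Vitali's lemma, among the balls $B(y,h(y))$ with $h(y)>0$ there are countably many disjoint ones $B_j=B(y_j,h_j)$ such that each $B(y,h(y))$ meets some $B_j$ with $h_j\ge h(y)/2$. For that $j$ we have $y\in B(y_j,3h_j)$. Therefore
\[
\int_Mh(y)^2\de\m(y)\le\sum_j4h_j^2\,\m(B(y_j,3h_j))\lesssim\sum_jh_j^2\,\m(B_j)\le\sum_j\int_{B_j}\delta\de\m\le\Exc(S).
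\]
The maximal inequality in $L^2$ completes the proof of (1).

\emph{Proof of (2).} Take $a=\sigma(y)$ and $a'=\xi(y')$ in \eqref{eq:mono}. The same averaging gives
\[
|\xi(y)-\sigma(y)|\lesssim h^{-1}\delta(y)+h+\langle|\xi-\xi(y)|\rangle_{y,h}.
\]
Since $\varphi$ is semiconvex, $\xi$ has total variation $\lesssim1$, so the last term has integral $\lesssim h$. Hence $\int|\xi-\sigma|\de\m\lesssim\Exc(S)/h+h$ for all $h\le r_0$. As $\Exc(S)\lesssim1$, optimizing in $h$ gives (2).
\end{proof}

\section{Optimal map and heat-flow map in the random matching problem}\label{sec:matching}

We apply Theorem~\ref{thm:stability} with $S=\Phi_0$. Both the regularity of $\Phi_0$ and the smallness of its excess come from the implicit equation, and neither of the two costs has to be computed.

\begin{proposition}\label{prop:close}
We have
\begin{equation}\label{eq:close}
\norm{T-\Phi_s}_2\lesssim n^{-1/2}\quad(0\le s\le s_0),\qquad\norm{T-\Phi_s}_2\lesssim n^{-1/2}\Lambda_s\quad(s\ge s_0).
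\end{equation}
Moreover there is a random function $g\ge0$ with $\norm g_2\lesssim n^{-1/2}$ such that, outside a null set,
\begin{equation}\label{eq:xilip}
|\xi(y)-\xi(y')|\lesssim d(y,y')+g(y)+g(y').
\end{equation}
\end{proposition}

\begin{proof}
Write $f=f_{s_0}$, $e=e_{s_0}$, $H=H_{s_0}\circ\Phi_{s_0}$ and $\beta=\Phi_{s_0}-\id$, and set
\[
g_0:=|\Phi_0-\Phi_{s_0}|+|e|+H^2+|\beta|^2 .
\]
By Section~\ref{sec:heat}, $\norm{g_0}_2\lesssim n^{-1/2}$. Since $M$ is bounded, $|\Phi_0-\id|^2\lesssim g_0$.

From $\beta=e+\nabla f\circ\Phi_{s_0}$ and \eqref{eq:holder} we get
\[
|\beta(y)-\beta(y')|\lesssim|e(y)|+|e(y')|+H(y)\big(|y-y'|+|\beta(y)-\beta(y')|\big)^{1/2}.
\]
Young's inequality turns this into $|\beta(y)-\beta(y')|\lesssim d(y,y')+g_0(y)+g_0(y')$. A displacement $\sigma$ of $\Phi_0$ satisfies $|\sigma-\beta|\lesssim g_0$ by \eqref{eq:embed}, so it obeys the same estimate.

To bound the excess, fix $y$, and let $z=\Phi_{s_0}(y)$ and $k_y(x):=\frac12|x-y|^2-f(x)$. For $x\in M$,
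\[
k_y(x)-k_y(z)=\tfrac12|x-z|^2+e(y)\cdot(x-z)-\big[f(x)-f(z)-\nabla f(z)\cdot(x-z)\big].
\]
By \eqref{eq:holder} and Young's inequality, the last two terms together are at most $\frac12|x-z|^2+C(|e(y)|^2+H(y)^4)$ in absolute value. Hence
\[
-Cg_0(y)^2\le k_y(x)-k_y(z)\le|x-z|^2+Cg_0(y)^2 .
\]
The upper bound at $x=\Phi_0(y)$ and the lower bound at $x=T(y)$ give $k_y(\Phi_0(y))-k_y(T(y))\le Cg_0(y)^2$. When we integrate in $y$ the terms containing $f$ cancel, because both maps send $\m$ to $\mu$. Using \eqref{eq:embed} and $|\Phi_0-\id|^4\lesssim g_0^2$, we obtain $\Exc(\Phi_0)\lesssim\int g_0^2\de\m$.

Theorem~\ref{thm:stability}(1) now gives $\norm{T-\Phi_0}_2\lesssim\norm{\xi-\sigma}_2\lesssim n^{-1/2}$. Then \eqref{eq:close} follows from Proposition~\ref{prop:flow}, and \eqref{eq:xilip} holds with $g=g_0+|\xi-\sigma|$.
\end{proof}

Errors due to curvature will be handled with a crude higher moment. It is proved in \cite[Section 4]{AGT} that, on a surface, the optimal map from $\m$ to any $\nu$ moves almost every point by at most $CW_2(\m,\nu)^{1/2}$. Also, $W_2(\m,\mu)\lesssim\norm{\Phi_{s_0}-\id}_{L^2(\m)}+\sqrt{s_0}$ by Proposition~\ref{prop:flow}. Therefore
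\begin{equation}\label{eq:fourth}
\int|\xi|^4\de\m\lesssim W_2^3(\m,\mu),\qquad\norm\xi_4^4\lesssim\E\,W_2^3(\m,\mu)\lesssim n^{-3/2}\log^3n .
\end{equation}

The next proof uses that $\int u\circ T\de\m=\int u\de\mu$ is known exactly. This is the idea behind the quasi-orthogonality estimate of \cite{GHO}. The resulting term $2G(t)-G(2t)$ also appears in \cite{Xu}.

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
The bound \eqref{eq:flow1} is contained in \eqref{eq:close}. For the reverse bound, let $U$ be the $\delta/\sqrt n$-neighborhood of the support of $\mu$. Then $\m(U)\lesssim\delta^2$, so $\E\int_U\rho_{1/n}\de\m\le C\delta\norm{\rho_{1/n}}_2\le\frac12$ for a small $\delta=\delta(M)$. Since $d(T,\Phi_{1/n})\ge\delta/\sqrt n$ wherever $\Phi_{1/n}\notin U$, the error is at least $\delta^2/2n$.

Let $F(s):=\norm{T-\Phi_s}_2^2$ for $s\ge s_0$. Then
\[
F'(s)=2\,\E\int(T-\Phi_s)\cdot(\nabla\log\rho_s)\circ\Phi_s\de\m .
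\]
By \eqref{eq:close}, $s^{-1/2}\norm{T-\Phi_s}_2\lesssim\eps_s\Lambda_s$. So replacing $\nabla\log\rho_s$ by $\nabla u_s$ produces an error $O(\eps_s^3\Lambda_s)$. By \eqref{eq:taylor} and H\"older's inequality with exponents $4$ and $4/3$, replacing next the integrand by $u_s\circ T-u_s\circ\Phi_s$ produces an error $O(\eps_s(\eps_s\Lambda_s)^{3/2})$. Both errors are $O(\eps_s^{7/3})$, and \eqref{eq:trace} gives
\[
F'(s)=\frac2n\big(\theta(s)-\theta(2s)\big)+O(\eps_s^{7/3}).
\]
Integrate from $t\in[s_0,1]$ to $\infty$:
\[
nF(t)=n\norm{T-\id}_2^2-2G(t)+G(2t)+O\big((nt)^{-1/6}\big).
\]
By \eqref{eq:embed}, \eqref{eq:flowbounds} and \eqref{eq:fourth}, passing from Euclidean to geodesic distances changes each side by $O(n^{-1/2}\log^3n)$. In view of \eqref{eq:G} and \eqref{eq:kappa}, this proves \eqref{eq:flow2} for $t\ge s_0$. Taking $t=s_0$ and using \eqref{eq:close}, we find that
\begin{equation}\label{eq:kbounded}
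|\kappa_n|\lesssim1 .
\end{equation}
For $1/n\le t\le s_0$ all terms in \eqref{eq:flow2} are now bounded, so it holds there as well.
\end{proof}

\section{Optimal map and Poisson ansatz}\label{sec:ansatz}

When the square in \eqref{eq:main} is expanded, the only unknown term is
\[
\E\int\xi\cdot\nabla f_t\de\m=\int_t^\infty I(r)\de r,\qquad\text{where}\quad I(r):=\E\int\xi\cdot\nabla u_r\de\m .
\]
We study $I(r)$ separately for $r$ above, at, and below the scale $1/n$. Since $u_{2r}=P_ru_r$,
\begin{equation}\label{eq:J}
I(2r)=\E\int u_rJ_r\de\m,\qquad J_r(w):=\int\xi(y)\cdot\nabla_yp_r(w,y)\de\m(y).
\end{equation}
Let $r\le1$. Integrating by parts against the ambient coordinate functions gives
\begin{equation}\label{eq:meanzero}
\Big|\int\nabla_yp_r(w,y)\de\m(y)\Big|\lesssim1 .
\end{equation}
So we may subtract $\xi(w)$ from $\xi(y)$ in \eqref{eq:J}, and \eqref{eq:xilip} yields $|J_r|\lesssim1+r^{-1/2}(g+P_{Cr}g)$. Hence
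\begin{equation}\label{eq:Jbound}
\norm{J_r}_2\lesssim1+\eps_r,\qquad|I(2r)|\lesssim\eps_r(1+\eps_r).
\end{equation}

We also need the approximate translation invariance of the heat kernel. For $w,y,z,x\in M$ put $a=y-w$, $a'=x-z$ and $\eta=|a'-a|/\sqrt r$. Then
\begin{equation}\label{eq:kernel}
|p_r(z,x)-p_r(w,y)-\nabla_yp_r(w,y)\cdot(a'-a)|\lesssim(\eta^{3/2}+\sqrt r)\big(p_{Cr}(w,y)+p_{Cr}(z,x)\big).
\end{equation}
Indeed, $|\gamma_r(a')-\gamma_r(a)-\nabla\gamma_r(a)\cdot(a'-a)|\lesssim\eta^{3/2}(\gamma_{2r}(a)+\gamma_{2r}(a'))$, by Taylor's formula if $\eta\le1$ and term by term if $\eta\ge1$. It remains to apply \eqref{eq:gauss} and \eqref{eq:param}.

The first lemma is where the time $t_n$ appears.

\begin{lemma}\label{lem:meso}
For $r\ge2s_0$ we have $I(r)=\frac1n\theta(r+t_n)+O(\eps_r^{7/3})$.
\end{lemma}

\begin{proof}
Suppose first that $nr\ge\log^9n$. By \eqref{eq:embed} and \eqref{eq:taylor},
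\[
|u_r\circ T-u_r-\nabla u_r\cdot\xi|\lesssim N_r\,(r^{-3/4}+r^{-1/2})\,|\xi|^{3/2}.
\]
By \eqref{eq:kbounded}, $\norm\xi_2^2\lesssim\log n/n$. Lemma~\ref{lem:moments} and \eqref{eq:trace} then give $I(r)=\frac1n\theta(r)+O(\eps_r^{5/2}\log^{3/4}n)$. Moreover $\frac1n|\theta(r)-\theta(r+t_n)|\lesssim\eps_r^4\log n$. Both errors are $O(\eps_r^{7/3})$ in this range.

It remains to compute $I(2r)$ for $s_0\le r\le\log^9n/n$. Write $\eps=\eps_r$. In this range every fixed negative power of $n$ is $O(\eps^3)$.

\emph{Step 1: removing the optimal map.} We claim that
\begin{equation}\label{eq:step1}
I(2r)=\E\int u_r\,(u_r\circ\Phi_r)\de\m+O(\eps^{7/3}).
\end{equation}
Apply \eqref{eq:kernel} with $z=\Phi_r(w)$ and $x=T(y)$, and integrate in $y$. The first two terms give $\rho_r(\Phi_r(w))-1=u_r(\Phi_r(w))$. In the third term,
\[
a'-a=(T(y)-y)-(\Phi_r(w)-w).
\]
By \eqref{eq:embed} and \eqref{eq:meanzero}, its integral differs from $J_r(w)$ by at most $C(r^{-1/2}P_{Cr}|\xi|^2+|\Phi_r-\id|)(w)$. The norm $\norm\cdot_2$ of this function is $O(n^{-1/5})$, by \eqref{eq:flowbounds} and \eqref{eq:fourth}.

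To estimate the right-hand side of \eqref{eq:kernel}, write
\[
a'-a=(T-\Phi_r)(y)+e_r(y)-e_r(w)+\nabla f_r(\Phi_r(y))-\nabla f_r(\Phi_r(w)),
\]
and note that $|\Phi_r(y)-\Phi_r(w)|\le\min\{|a|,|a'|\}+|a'-a|+|T-\Phi_r|(y)$. With $H=H_r\circ\Phi_r$, set
\[
U:=r^{-1/2}\big(|T-\Phi_r|+|e_r|\big),\qquad V:=r^{-1/2}\big(|e_r|+H^2\big)+r^{-1/4}H .
\]
Then $\norm U_2+\norm V_2\lesssim\eps\Lambda_r$ by \eqref{eq:close} and Section~\ref{sec:heat}. By \eqref{eq:holder} and Young's inequality,
\[
\eta\lesssim\big(U(y)+V(w)\big)\big(1+\min\{|a|,|a'|\}/\sqrt r\big)^{1/2}.
\]
The last factor is absorbed by the two kernels in \eqref{eq:kernel} if we enlarge $C$. So the right-hand side of \eqref{eq:kernel} is at most a constant times
\[
\big((U(y)+V(w))^{3/2}+\sqrt r\big)\,k(w,y),\qquad k(w,y):=p_{Cr}(w,y)+p_{Cr}(\Phi_r(w),T(y)).
\]
The marginals of $k$ are $1+\rho_{Cr}\circ\Phi_r$ and $1+\rho_{(C+1)r}\circ T$. Both have bounded norms $\norm\cdot_p$. For the second one, this follows from Jensen's inequality in the form $\int\rho_{2s}^p\de\mu\le\int\rho_s^{p+1}\de\m$. With all integrals taken over $(w,y)$ against $\m\otimes\m$, H\"older's inequality gives
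\[
\E\iint|u_r(w)|\,(U+V)^{3/2}k\le\Big(\E\iint|u_r(w)|^7k\Big)^{1/7}\Big(\E\iint(U+V)^{7/4}k\Big)^{6/7}\lesssim\eps\,(\eps\Lambda_r)^{3/2}.
\]
The term containing $\sqrt r$ is $O(\eps^3)$. Thus $\E\int|u_r|\,|J_r-u_r\circ\Phi_r|\de\m\lesssim\eps^{7/3}$, which proves \eqref{eq:step1}.

\emph{Step 2: leaving one point out.} Write $u_r=u_r/\rho_r+u_r^2/\rho_r$ in the second factor of \eqref{eq:step1}, and change variables to $x=\Phi_r(w)$. This gives
\begin{equation}\label{eq:step2a}
I(2r)=\frac1n\sum_i\E\int u_r(\Phi_r^{-1}(x))\,\big(\bar p_r(x,X_i)-1\big)\de\m(x)+O(\eps^{7/3}).
\end{equation}
In the $i$-th term we replace $\Phi_r^{-1}(x)$ by a point that does not depend on $X_i$, namely
\[
y_i(x):=\exp_xY_i(x),\qquad Y_i(x):=-\frac1n\sum_{j\ne i}\nabla_xq_r(x,X_j).
\]
For $x=\Phi_r(w)$ we have $w=x-\nabla f_r(x)-e_r(w)$. By \eqref{eq:embed} and \eqref{eq:q},
\[
\max_i|y_i(x)-w|\lesssim|e_r(w)|+\frac1{n\sqrt r}+|\nabla f_r(\Phi_r(w))|^2 .
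\]
By \eqref{eq:flowbounds}, the norm $\norm\cdot_4$ of the right-hand side is $O(\sqrt r\,\eps^2)$. By \eqref{eq:lip}, the function $Z:=\max_i|u_r\circ y_i\circ\Phi_r-u_r|$ therefore satisfies $\norm Z_2\lesssim\eps^3$. The replacement changes \eqref{eq:step2a} by at most
\[
\E\int(Z\circ\Phi_r^{-1})(\rho_r+1)\de\m=\E\int Z\Big(1+\frac1{\rho_r\circ\Phi_r}\Big)\de\m\lesssim\eps^3 .
\]
Now average over $X_i$ first. The factor $\bar p_r(x,X_i)-1$ has null mean, so only the $i$-th summand of $u_r(y_i(x))$ contributes. By the semigroup property,
\begin{equation}\label{eq:step2}
I(2r)=\frac1n\,\E\int\big(\bar p_{2r}(x,\exp_xY_1(x))-1\big)\de\m(x)+O(\eps^{7/3}).
\end{equation}

\emph{Step 3: the Gaussian shift.} The vector $Y=Y_1(x)\in T_xM$ is a sum of independent centered terms. Its covariance is
\[
\Sigma(x)=\frac{n-1}{n^2}\int_{2r}^\infty(s-2r)\,\nabla_x\nabla_y\bar p_s(x,x)\de s .
\]
By \eqref{eq:bar2}, $|\Sigma(x)|\lesssim\log n/n$ and
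\[
\Sigma(x)=2t_n\Id+O\Big(\frac{\Lambda_r+|\log b(x)|}n\Big).
\]
By \eqref{eq:bar1} and Jensen's inequality, replacing $\bar p_{2r}(x,\exp_xY)-1$ by $\gamma_{2r}(Y)$ changes \eqref{eq:step2} by $O(\eps^2\sqrt{r+\log n/n})=O(\eps^3)$.

Following Lindeberg, we replace the summands of $Y$ one at a time by Gaussian vectors with the same covariance. The third derivatives of $\gamma_{2r}$ are $O(r^{-5/2})$, and by \eqref{eq:q} the third absolute moments of the summands add up to $O(n^{-2}r^{-1/2})$. Hence
\[
\E\,\gamma_{2r}(Y)=\frac1{2\pi}\det\big(4r\,\Id+\Sigma(x)\big)^{-1/2}+O(n^{-2}r^{-3}).
\]
The main term is $Cr^{-2}$-Lipschitz as a function of $\Sigma\ge0$. Integrating in $x$, we conclude that
\[
I(2r)=\frac1{4\pi n(2r+t_n)}+O(\eps^{7/3}+\eps^4\Lambda_r+\eps^6).
\]
Since $\theta(s)=\frac1{4\pi s}+O(s^{-1/2})$, this is the claim.
\end{proof}

When $r$ is of order $1/n$ the heat-flow map no longer resolves $T$, and a different argument is needed. In dimension two one can slide the cloud by many interpoint distances near a given point while hardly changing its law. This is the mechanism of the Mermin--Wagner theorem \cite{MW}. We show that the sliding moves $u_r$ but leaves $J_r$ in place, so that the two are asymptotically uncorrelated.

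\begin{lemma}\label{lem:micro}
For each fixed $\tau>0$ we have $I(2\tau/n)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Put $r=\tau/n$, $u=u_r$, $J=J_r$ and $j(w):=\E[J(w)^2]^{1/2}$. Fix a smooth function $\chi$, mirror symmetric in the unfolded case. In this proof $\lesssim$ may depend on $\tau$, while $O(\cdot)$ and $o(\cdot)$ may depend on $\chi$ as well. By \eqref{eq:Jbound}, $\int j^2\de\m\lesssim1$.

Let $\Theta=\Theta_\chi$ be the flow of $\nabla\chi$ at time $n^{-1/2}$. Primes denote the objects built from the points $X_i'=\Theta(X_i)$, so that $\mu'=\Theta_\#\mu$.

\emph{Step 1: the law of the cloud.} The measure $\Theta_\#\m$ has density $1-n^{-1/2}\Delta\chi+O(1/n)$, with integral one. So the law of $(X_i')_i$ has a density $\mathcal L$ with respect to that of $(X_i)_i$, and
\[
\E\,\mathcal L^k\to\exp\Big(\tbinom k2\norm{\Delta\chi}_{L^2(\m)}^2\Big)\qquad\text{for every integer }k\ge0.
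\]
Expanding the fourth power, we get
\begin{equation}\label{eq:L}
\lim_n\E(\mathcal L-1)^4\lesssim\norm{\Delta\chi}_{L^2(\m)}^2\qquad\text{if }\norm{\Delta\chi}_{L^2(\m)}\le1 .
\end{equation}

\emph{Step 2: $u$ moves and $J$ does not.} The map $\Theta-\id$ is $O(n^{-1/2})$-Lipschitz. So \eqref{eq:kernel} gives $p_r(\Theta(w),\Theta(y))=p_r(w,y)+O(n^{-1/2}p_{Cr}(w,y))$. Integrating against $\mu$, we find that
\begin{equation}\label{eq:umoves}
\norm{u'-u\circ\Theta^{-1}}_4\to0 .
\end{equation}
Next, for $x,y\in M$,
\[
|\Theta(x)-y|^2-|x-y|^2=|\Theta(x)-x|^2+\frac{2}{\sqrt n}\big(\chi(x)-\chi(y)\big)+O\big(n^{-1/2}|x-y|^2+n^{-3/2}\big).
\]
The first two terms on the right have the same integral for every transport map from $\m$ to $\mu$. We apply this to $T$ and to $S:=\Theta^{-1}\circ T'$. Let $W:=W_2(\m,\mu)+n^{-1/2}$. Each of the maps $T$, $\Theta\circ T$, $T'$, $S$ has cost $O(W^2)$. By the first inequality in \eqref{eq:fourth}, applied to both clouds, the Euclidean and geodesic costs of each map differ by $O(W^3)$. Since $T'$ is optimal,
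\[
\Exc(S)=\int d^2(\id,T')\de\m-\int d^2(\id,\Theta\circ T)\de\m+O(W^3)\le O(W^3).
\]
By \eqref{eq:embed}, a displacement of $S$ equals $\xi'-n^{-1/2}\nabla\chi+O(|\xi'|^2+1/n)$. Theorem~\ref{thm:stability}(2) and \eqref{eq:fourth} give
\[
\norm{\xi'-\xi-n^{-1/2}\nabla\chi}_1=O(\E\,W^{3/2})=o(n^{-1/2}).
\]
In the definition \eqref{eq:J}, the field $n^{-1/2}\nabla\chi$ contributes $-n^{-1/2}P_r\Delta\chi$, and the kernel has $L^1$ norm $O(\sqrt n)$. Hence $\norm{J'-J}_1\to0$. Moreover $\norm{J'}_{3/2}^{3/2}\le(\E\,\mathcal L^4)^{1/4}\norm J_2^{3/2}$ is bounded, so $\norm{J'-J}_{4/3}\to0$ by interpolation.

Together with \eqref{eq:umoves}, this shows that for every Borel set $B$
\[
\E\int_B(u\circ\Theta^{-1})J\de\m=\E\int_Bu'J'\de\m+o(1)=\E\Big[\mathcal L\int_BuJ\de\m\Big]+o(1).
\]
Suppose $\norm{\Delta\chi}_{L^2(\m)}\le1$. By \eqref{eq:L}, Lemma~\ref{lem:moments} and H\"older's inequality with exponents $4,4,2$,
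\begin{equation}\label{eq:slide}
\Big|\E\int_B(u-u\circ\Theta_\chi^{-1})J\de\m\Big|\lesssim\norm{\Delta\chi}_{L^2(\m)}^{1/2}\int_Bj\de\m+o(1).
\end{equation}

\emph{Step 3: averaging over slides.} Fix an integer $Q\ge1$ and a point $x_0$ with $b(x_0)>0$. There is a smooth $\chi$ with $\norm{\Delta\chi}_{L^2(\m)}\le Q^{-2}$ and $|\nabla\chi(x_0)|\ge2$. Indeed, in a chart centered at $x_0$, the function $x_1\log\log(1/|x|)$ is of class $H^2$ near the origin, where its derivative in $x_1$ tends to infinity. It suffices to cut it off, multiply it by a small constant, mollify it and, in the unfolded case, extend it by reflection.

Let $B$ be a Borel subset of a neighborhood of $x_0$ on which $|\nabla\chi|\ge1$ and $b\ge b(x_0)/2$. For $w\in B$ and $1\le k\le Q$, let $w_k:=\Theta_{k\chi}^{-1}(w)$. If $n$ is large, then $d(w_k,w_l)\ge|k-l|/(2\sqrt n)$. By \eqref{eq:gauss},
\[
\E\Big(\frac1Q\sum_{k=1}^Qu(w_k)\Big)^2\le\frac1{nQ^2}\sum_{k,l}\bar p_{2r}(w_k,w_l)\lesssim\frac1Q .
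\]
Averaging \eqref{eq:slide} over the functions $\chi,2\chi,\dots,Q\chi$, we obtain
\[
\Big|\E\int_BuJ\de\m\Big|\lesssim Q^{-1/2}\int_Bj\de\m+o(1).
\]
Finitely many disjoint sets $B$ of this kind, chosen independently of $n$, cover $M$ up to a set $B_0$ with $\m(B_0)\le1/Q$. The contribution of $B_0$ is $\lesssim\int_{B_0}j\de\m\lesssim Q^{-1/2}$. Therefore $\limsup_n|I(2r)|\lesssim Q^{-1/2}$, and $Q$ is arbitrary.
\end{proof}

The scales below $1/n$ are controlled by the semiconvexity of the potential.

\begin{lemma}\label{lem:sub}
For $0<t\le s\le1/n$ we have $\big|\int_t^sI(r)\de r\big|\lesssim\sqrt{s/n}$.
\end{lemma}

\begin{proof}
Write $\xi=\nabla\varphi$ as in Section~\ref{sec:stability}. Since $\int\xi\cdot\nabla u_r\de\m=-\frac{\mathrm d}{\mathrm dr}\int P_r\varphi\de\mu$, it is enough to show that
\begin{equation}\label{eq:subgoal}
\E\int|P_s\varphi-\varphi|\de\mu\lesssim\sqrt{s/n}\qquad\text{for }s\le1/n .
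\end{equation}
For $\lambda\in\R$ let
\[
\alpha_x(\lambda):=\int_{T_xM}\big(\varphi(\exp_x\lambda v)-\varphi(x)\big)\gamma_1(v)\de v+C\lambda^2 .
\]
If $C$ is large, $\alpha_x$ is convex. It is also even and vanishes at $0$, so $0\le\alpha_x(\sqrt s)\le\sqrt{ns}\,\alpha_x(n^{-1/2})$. Since $\varphi$ is Lipschitz, \eqref{eq:param} gives $P_s\varphi(x)-\varphi(x)=\alpha_x(\sqrt s)+O(s)$. Thus \eqref{eq:subgoal} follows once we show that $\E\int(P_s\varphi-\varphi)\de\mu\le C/n$ for $s=1/n$.

By semiconvexity, $\varphi(y)-\varphi(x)\le\xi(y)\cdot(y-x)+C|y-x|^2$. Moreover $|\int(y-x)p_s(x,y)\de\m(y)|\lesssim s$. Using \eqref{eq:xilip}, we get
\[
P_s\varphi(x)-\varphi(x)\le Cs+\int|\xi(y)-P_s\xi(x)|\,|y-x|\,p_s(x,y)\de\m(y)\lesssim s+\sqrt s\,P_{Cs}g(x).
\]
For $s=1/n$ we have $\E\int P_{Cs}g\de\mu\le\norm g_2\norm{\rho_{Cs}}_2\lesssim n^{-1/2}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
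The boundedness of $\kappa_n$ is \eqref{eq:kbounded}. We claim that
\begin{equation}\label{eq:cross}
\sup_{t>0}\Big|n\,\E\int\xi\cdot\nabla f_t\de\m-G(t+t_n)\Big|=\sup_{t>0}\Big|\int_t^\infty\big(nI(r)-\theta(r+t_n)\big)\de r\Big|\longrightarrow0 .
\end{equation}
Fix a small $\tau>0$ and split the integral at $\tau/n$ and $1/(\tau n)$. By Lemma~\ref{lem:meso}, the part with $r\ge1/(\tau n)$ is $O(\tau^{1/6})$. On the remaining part, the integral of $\theta(r+t_n)$ is $O(1/(\tau\log n))$. The integral of $n|I|$ between $\tau/n$ and $1/(\tau n)$ tends to zero, by Lemma~\ref{lem:micro}, \eqref{eq:Jbound} and dominated convergence. By Lemma~\ref{lem:sub}, the integral of $nI$ over the part with $r\le\tau/n$ is $O(\sqrt\tau)$. Letting $n\to\infty$ and then $\tau\to0$ proves \eqref{eq:cross}.

Expanding the square and using \eqref{eq:trace}, we get, uniformly in $t>0$,
\[
n\norm{\xi-\nabla f_t}_2^2=n\,\E\,W_2^2(\m,\mu)-2G(t+t_n)+G(2t)+o(1).
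\]
By \eqref{eq:G} and \eqref{eq:kappa}, this is \eqref{eq:main}.

It remains to pass to the distance when the original surface is closed. By \eqref{eq:embed} and the boundedness of $M$,
\[
\big|d^2(T,\exp(\nabla f_t))-|\xi-\nabla f_t|^2\big|\lesssim|\xi|^3+|\nabla f_t|^3 .
\]
We have $\norm\xi_3^3=o(1/n)$ by \eqref{eq:fourth}. Let $n^{-3/2}\le t\le1$. As in Step 3 of Lemma~\ref{lem:meso}, $\int|\nabla_xq_t(x,z)|^2\de\m(z)\lesssim\log n$. So \eqref{eq:q} and \eqref{eq:rosenthal} give $\norm{\nabla f_t}_3^3\lesssim(\log n/n)^{3/2}+n^{-2}t^{-1/2}=o(1/n)$, uniformly in $t$.
\end{proof}

\begin{remark}
By \eqref{eq:trace} and \eqref{eq:cross}, the field $\xi-\nabla f_{t_n}$ is orthogonal to every $\nabla f_t$ up to a uniform $o(1/n)$. Hence, if $v=\int\nabla f_t\de\omega(t)$ for a compactly supported probability measure $\omega$ on $(0,\infty)$, possibly depending on $n$, then
\[
\norm{\xi-v}_2^2=\norm{\xi-\nabla f_{t_n}}_2^2+\norm{v-\nabla f_{t_n}}_2^2+o(1/n).
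\]
So no mixture of heat kernels is a better regularization than the single kernel at time $t_n$.
\end{remark}

\end{document}
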